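\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\vnorm}[1]{\| #1 \|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nn}{\mathbb{N}^n}
\newcommand{\Sp}{\mathcal{S}_p}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Moment criteria for the canonical solution operator]
{A short proof of the moment criteria for the canonical solution operator to $\bar\partial$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure on $\Cn$ for which the monomials are orthogonal. Haslinger and Lamel
determined from the moments of $\mu$ when the canonical solution operator to $\dbar$, acting
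on $(0,1)$-forms with holomorphic coefficients, is bounded, compact, of Schatten class
$\Sp$ ($0<p<\infty$), or Hilbert--Schmidt. We obtain all four criteria in full generality
from one application of the Pythagorean theorem. The operator is treated one coefficient
at a time, and no matrix has to be diagonalized.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives a short proof of the theorems of Haslinger and Lamel \cite{HL} on the
canonical solution operator $S$ to $\dbar$. The setting is a positive Borel measure $\mu$ on
$\Cn$ such that the monomials $z^\alpha$, $\alpha\in\Nn=\{0,1,2,\dots\}^n$, are nonzero,
pairwise orthogonal elements of $L^2(d\mu)$. Typical cases are:
\begin{itemize}
\item the volume measure of a bounded Reinhardt domain;
\item the rotation-invariant measures defining generalized Fock spaces;
\item products of circle-invariant measures on $\C$, such as those given by decoupled
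radial weights.
\end{itemize}

Forms with holomorphic coefficients are a natural testing ground for the $\dbar$-Neumann
problem. If $S$ fails to be compact on them, the $\dbar$-Neumann operator is not compact,
and on bounded convex domains Fu and Straube \cite{FS} showed that there is no other
obstruction. Moment criteria were found by Haslinger \cite{Has02} in one variable and by
Lovera and Youssfi \cite{LY} for rotation-invariant measures, before the general case was
settled in \cite{HL}.

We keep the notation of \cite{HL}. Thus $A^2(d\mu)$ is the closure of the holomorphic
polynomials in $L^2(d\mu)$, and
\[ m_\alpha=c_\alpha^{-1}=\int|z^\alpha|^2\,d\mu .\]
The space $A^2_{(0,1)}(d\mu)$ consists of the forms $\omega=\sum_j f_j\,d\bar z_j$ with
$f_j\in A^2(d\mu)$, normed by $\vnorm{\omega}^2=\sum_j\vnorm{f_j}^2$. Let $P$ be the
orthogonal projection of $L^2(d\mu)$ onto $A^2(d\mu)$. If the $f_j$ are polynomials, then
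$\sum_j\bar z_jf_j$ lies in $L^2(d\mu)$ and solves $\dbar u=\omega$. The \emph{canonical
solution} is obtained by removing its component in $A^2(d\mu)$:
\begin{equation}\label{e:S}
S\omega=\sum_{j=1}^n H_jf_j,\qquad\text{where } H_jf=(I-P)(\bar z_jf).
\end{equation}
This is the operator computed on monomial forms in \cite[\S2]{HL}. We call $S$, or the Hankel
operator $H_j$, bounded if it extends continuously from polynomials, and we use the same
letter for the extension. Whenever convergence in $L^2(d\mu)$ implies convergence of
distributions, as it does for a positive continuous weight on a domain, the relations
$\dbar S\omega=\omega$ and $S\omega\perp A^2(d\mu)$ pass to the extension. The class $\Sp$
consists of the compact operators $T$ whose singular values, the eigenvalues of
$(T^*T)^{1/2}$, are $p$-summable.

Let $e_1,\dots,e_n$ be the unit multiindices, and put $c_\gamma=0$ if $\gamma$ has a negative
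entry. Call a pair $(\gamma,j)$ \emph{admissible} if $\gamma+e_j\in\Nn$, and let $\Gamma$
be the set of all $\gamma$ occurring in such pairs. An element of $\Gamma$ either lies in $\Nn$, and
then every $j$ is admissible, or has a single negative entry $\gamma_j=-1$, and then only
this $j$ is. As in \cite{HL}, only admissible pairs enter the conditions below. The four
theorems are Theorems 1--4 of that paper, and they concern
$S\colon A^2_{(0,1)}(d\mu)\to L^2(d\mu)$.

\begin{thm}\label{t:bounded}
Boundedness of $S$ is equivalent to
\[ \sup_{(\gamma,j)}\left(\frac{c_{\gamma+e_j}}{c_{\gamma+2e_j}}
-\frac{c_\gamma}{c_{\gamma+e_j}}\right)<\infty. \]
\end{thm}

\begin{thm}\label{t:compact}
Compactness of $S$ is equivalent to
\[ \lim_{|\gamma|\to\infty}\left(\frac{c_{\gamma+e_j}}{c_{\gamma+2e_j}}
-\frac{c_\gamma}{c_{\gamma+e_j}}\right)=0\qquad\text{for } j=1,\dots,n. \]
\end{thm}

\begin{thm}\label{t:schatten}
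For $0<p<\infty$, membership of $S$ in $\Sp$ is equivalent to
\[ \sum_{\gamma\in\Gamma}\Biggl(\sum_j\left(\frac{c_{\gamma+e_j}}{c_{\gamma+2e_j}}
-\frac{c_\gamma}{c_{\gamma+e_j}}\right)\Biggr)^{p/2}<\infty. \]
\end{thm}

\begin{thm}\label{t:hs}
The operator $S$ is Hilbert--Schmidt exactly when
\[ \lim_{k\to\infty}\ \sum_{\alpha\in\Nn,\,|\alpha|=k}\ \sum_{j=1}^n
\frac{c_\alpha}{c_{\alpha+e_j}}<\infty. \]
\end{thm}

It is convenient to write, for $\alpha\in\Nn$,
\[ r_j(\alpha)=\frac{c_\alpha}{c_{\alpha+e_j}},\qquad
d_j(\alpha)=r_j(\alpha)-r_j(\alpha-e_j), \]
where $r_j(\alpha-e_j)=0$ if $\alpha_j=0$. The difference appearing in
Theorems~\ref{t:bounded}--\ref{t:schatten} is then $d_j(\gamma+e_j)$.

The proof in \cite{HL} diagonalizes $S$ itself. It computes all inner products between
images of monomial forms, splits $A^2_{(0,1)}(d\mu)$ into blocks indexed by $\Gamma$,
diagonalizes the Gram matrix of each block, and passes to traces. Boundedness, compactness
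and Schatten membership are then argued separately. The block matrices give the exact
singular values of $S$, but the criteria do not require them. All the properties in
question are preserved under sums and under restriction to one coefficient, so they hold
for $S$ precisely when they hold for every $H_j$. Moreover, $H_j^*H_j$ is already diagonal
in the monomials. We therefore need no blocks and no inner products between the ranges of
different $H_j$, and one proposition covers all the classes.

The ingredients have appeared before. Formula \eqref{e:S} is in Haslinger \cite{Has01}.
\c{C}elik and Zeytuncu \cite[\S5]{CZ17} use it to deduce that $S$ is not Hilbert--Schmidt on
certain Reinhardt domains from the same statement for the $H_j$. Lemma~\ref{l:norm} below is
the familiar formula for the self-commutator of a weighted shift. It is also contained in
the inner product formula of \cite[\S2]{HL} and, for bounded complete Reinhardt domains in
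$\C^2$, in Clos \cite[\S2]{Clos}. The telescoping behind Theorem~\ref{t:hs} is that of
\cite{HL}; see \cite{CZ13,Le} for its counterpart for Hankel operators. Our contribution is
only the observation that these elementary facts suffice for all four theorems.

Before giving the proof, we recall how the applications in \cite{HL} follow. They are not
used later.

\subsection{Product measures}
If $\mu=\mu_1\times\dots\times\mu_n$ with circle-invariant factors, then $d_j(\alpha)$
depends only on $\alpha_j$ and is the corresponding quantity for $\mu_j$. Hence $S$ is
bounded exactly when the $n$ one-variable solution operators are. For $n\ge2$ it is never
compact, because $d_1(ke_2)=m_{e_1}/m_0>0$ for all $k$.

\subsection{Rotation-invariant measures}
Put $M_k=\int|z|^{2k}d\mu$ and $q_k=M_{k+1}/((n+k)M_k)$. Integration over spheres gives
$m_\alpha=(n-1)!\,\alpha!\,M_{|\alpha|}/(n-1+|\alpha|)!$, so that
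$r_j(\alpha)=(\alpha_j+1)q_{|\alpha|}$. For $k\geq1$ and each of the $\binom{n+k-2}{n-1}$
indices $\gamma\in\Nn$ with $|\gamma|=k-1$, the sum $\sum_jd_j(\gamma+e_j)$ equals
\[ t_k=(n-1)q_k+\frac{M_{k+1}}{M_k}-\frac{M_k}{M_{k-1}}. \]
The other $\gamma\in\Gamma$ with $|\gamma|=k-1$ occur only for $n\ge2$ and are at most
$n(n-1)$ times as numerous. For them the sum is $q_k$, which is at most $t_k$ by the
Cauchy--Schwarz inequality. The four criteria thus become, in order,
\begin{gather*}
\sup_k t_k<\infty,\qquad \lim_k t_k=0,\\
\sum_k\binom{n+k-2}{n-1}t_k^{p/2}<\infty,\qquad
\lim_k\binom{n+k-1}{n-1}\frac{M_{k+1}}{M_k}<\infty .
\end{gather*}

\section{Monomial bases and Hankel operators}

The functions $u_\alpha=\sqrt{c_\alpha}\,z^\alpha$ form an orthonormal basis of $A^2(d\mu)$,
and
\[ z_ju_\alpha=\sqrt{r_j(\alpha)}\,u_{\alpha+e_j}. \]

\begin{lem}\label{l:norm}
Every polynomial $f=\sum_\alpha a_\alpha u_\alpha$ satisfies
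\[ \vnorm{H_jf}^2=\sum_{\alpha\in\Nn} d_j(\alpha)|a_\alpha|^2 . \]
In particular, $d_j(\alpha)=\vnorm{H_ju_\alpha}^2\ge0$.
\end{lem}

\begin{proof}
We have $|\bar z_jf|=|z_jf|$ and $\inp{\bar z_jf}{u_\beta}=\inp{f}{z_ju_\beta}$. By the
Pythagorean theorem,
\[ \vnorm{H_jf}^2=\vnorm{z_jf}^2-\sum_\beta|\inp{f}{z_ju_\beta}|^2
=\sum_\alpha r_j(\alpha)|a_\alpha|^2-\sum_\beta r_j(\beta)|a_{\beta+e_j}|^2 . \]
Now substitute $\alpha=\beta+e_j$ in the last sum.
\end{proof}

Recall that the bounded operators, the compact operators and $\Sp$ are each closed under
sums and under composition with bounded operators. For $\Sp$ this is true for every $p>0$.
Indeed, the singular values of a compact operator are
$s_k(T)=\inf\{\vnorm{T-F}:\rank F\le k\}$, $k\ge0$ (see \cite[Ch.~II, \S2]{GK}), which gives
$s_k(TB)\le\vnorm{B}s_k(T)$ and Ky Fan's inequality $s_{2k}(T+T')\le s_k(T)+s_k(T')$.

\begin{prop}\label{p:main}
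The operator $S$ is bounded, compact, or in $\Sp$ if and only if each of the families
$(d_j(\alpha))_{\alpha\in\Nn}$, $j=1,\dots,n$, respectively is bounded, tends to zero, or
belongs to $\ell^{p/2}$.
\end{prop}

\begin{proof}
Let $\pi_j$ send a form to its $j$th coefficient, so that $\pi_j^*f=f\,d\bar z_j$. By
\eqref{e:S},
\[ S=\sum_{j=1}^nH_j\pi_j\qquad\text{and}\qquad H_j=S\pi_j^* . \]
These identities hold on polynomials, and by continuity everywhere once $S$ or all the
$H_j$ are bounded. Hence $S$ belongs to one of the three classes if and only if every $H_j$
does.

By Lemma~\ref{l:norm}, $H_j$ is bounded if and only if $d_j$ is. In that case $H_j^*H_j$ is
the diagonal operator $u_\alpha\mapsto d_j(\alpha)u_\alpha$, because the two have the same
quadratic form on polynomials. So $H_j$ is compact if and only if $d_j(\alpha)\to0$, and its
singular values are then the numbers $d_j(\alpha)^{1/2}$.
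\end{proof}

\section{Boundedness and compactness: Proof of Theorems~\ref{t:bounded} and~\ref{t:compact}}

For fixed $j$, the map $\gamma\mapsto\gamma+e_j$ is a bijection from the admissible
$\gamma$ onto $\Nn$. The conditions in the two theorems therefore say that every $d_j$ is
bounded, respectively tends to zero. These are the first two cases of
Proposition~\ref{p:main}.\qed

\section{The Schatten classes and the Hilbert--Schmidt class}

\begin{proof}[Proof of Theorem~\ref{t:schatten}]
By Proposition~\ref{p:main}, $S\in\Sp$ if and only if
\[ \sum_{j=1}^n\sum_{\alpha\in\Nn}d_j(\alpha)^{p/2}
=\sum_{\gamma\in\Gamma}\sum_jd_j(\gamma+e_j)^{p/2}<\infty . \]
For at most $n$ nonnegative numbers $x_j$, comparison with the largest one gives
\[ \frac1n\sum_jx_j^{p/2}\le\Bigl(\sum_jx_j\Bigr)^{p/2}\le n^{p/2}\sum_jx_j^{p/2}. \]
Apply this to $x_j=d_j(\gamma+e_j)$ and sum over $\gamma$.
\end{proof}

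\begin{proof}[Proof of Theorem~\ref{t:hs}]
By Proposition~\ref{p:main} with $p=2$, $S$ is Hilbert--Schmidt if and only if
$\sum_j\sum_\alpha d_j(\alpha)<\infty$. The terms are nonnegative, and the partial sums over
$\alpha\in\Nn$ telescope:
\[ \sum_{|\alpha|\le k}d_j(\alpha)
=\sum_{|\alpha|\le k}r_j(\alpha)-\sum_{|\alpha|\le k-1}r_j(\alpha)
=\sum_{|\alpha|=k}\frac{c_\alpha}{c_{\alpha+e_j}} . \]
Sum over $j$ and let $k\to\infty$.
\end{proof}

\end{document}
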